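\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\sump}{\sideset{}{'}\sum}
\newcommand{\vs}{\vskip0.3cm}
\renewcommand{\thefootnote}{}
\begin{document}
\title{Universal Inequalities for the Buckling Problem on Submanifolds and Their Failure in Higher Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\footnotetext{{\it Mathematics Subject Classification}: 35P15, 53C42, 58J50.
Key words and phrases: Universal bounds, eigenvalues, buckling problem, mean curvature, minimal submanifold.}

\begin{abstract}
We prove a Yang type inequality and a growth estimate of optimal order for the buckling eigenvalues of domains in an arbitrary submanifold of a Euclidean space. The geometry enters only through the dimension and a bound on the mean curvature. We also show that, for every order higher than four, such inequalities fail both for the buckling problem and for the polyharmonic operator.
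\end{abstract}

\section{Introduction}
Let $M$ be a complete Riemannian manifold of dimension $n\geq2$, isometrically immersed in $\R^m$ with mean curvature vector $\mathbf H$. By Nash's theorem such an immersion always exists. Fix a bounded connected domain $\om\subset M$ with smooth non-empty boundary and outer unit normal $\nu$, and put $H=\max_{\overline\om}|\mathbf H|$. We are concerned with the problems
\begin{align}
(-\Delta)^lu&=\Gamma u &&\text{in }\om,& u=\partial_\nu u=\dots=\partial_\nu^{l-1}u&=0\ \text{ on }\partial\om,\label{poly}\\
(-\Delta)^lu&=-\La\Delta u &&\text{in }\om,& u=\partial_\nu u=\dots=\partial_\nu^{l-1}u&=0\ \text{ on }\partial\om.\label{buck}
\end{align}
The first is the {\it fixed membrane problem} for $l=1$ and the {\it clamped plate problem} for $l=2$. In the second $l\geq2$, and $l=2$ gives the classical {\it buckling problem}. Eigenvalues are listed in increasing order and with multiplicity.

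The search for relations between eigenvalues that hold for all domains began with Payne, P\'olya and Weinberger [PPW]. For the membrane eigenvalues $\lambda_i$ it has led to
\begin{equation}\label{yang}
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\leq\frac4n\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\Big(\lambda_i+\frac{n^2H^2}4\Big).
\end{equation}
This is due to Yang [Y] for $M=\R^n$ (see also [HS]), and to Chen-Cheng [CC] and El Soufi-Harrell-Ilias [EHI] in general. The clamped plate problem also satisfies inequalities which involve only $n$ and $H$. They were found by Wang-Xia [WX1] for minimal submanifolds, and by Cheng-Ichikawa-Mametsuka [CIM] and Ilias-Makhoul [IM] for all submanifolds.

Much less is known for the buckling problem. For $M=\R^n$ and $l=2$, Cheng and Yang [CY1] answered a question from [PPW] by means of the inequality
\begin{equation}\label{cy}
\sum_{i=1}^k(\La_{k+1}-\La_i)^2\leq\frac{4(n+2)}{n^2}\sum_{i=1}^k(\La_{k+1}-\La_i)\La_i .
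\end{equation}
In [CY3] they lowered $n+2$ to $n+4/3$. They conjectured that the coefficient can be taken to be $4/n$, and observed that the recursion formula of [CY2] would then bound $\La_k$ with the correct power of $k$. Spherical domains were treated in [WX2] and [CY3]. Jost, Li-Jost, Wang and Xia [JLWX] considered all $l\geq2$ in Euclidean spaces and spheres, and their estimates were refined in [CQWX]. There are also results for products with a line and for certain Ricci flat manifolds; see [WX3] and the references there.

These proofs commute the Laplacian with differentiation along the gradient of a coordinate function. On a general submanifold this produces the whole second fundamental form, which is not controlled by $H$. The authors of [JLWX] suggested that the method might nevertheless extend to submanifolds for all $l$, and Wang and Xia [WX3] asked which complete manifolds admit universal bounds for \eqref{buck}. This leads to
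\vs\noindent
{\bf Problem 1.} {\it Do the eigenvalues of \eqref{buck} satisfy, on every submanifold, a universal inequality involving only $n$, $l$ and $H$?}
\vs
We shall show that the answer is yes for $l=2$ and no for every $l\geq3$.
\vs\noindent
{\bf Theorem 1.1.} {\it There is an absolute constant $C$ with the following property. Let $M$ and $\om$ be as above, and let $\La_i$ be the eigenvalues of \eqref{buck} with $l=2$. Then for all $k\geq1$,
\begin{equation}\label{main}
\sum_{i=1}^k(\La_{k+1}-\La_i)^2\leq\sum_{i=1}^k(\La_{k+1}-\La_i)\left(\frac{4(n+C)}{n^2}\La_i+Cn^2H^2\right).
\end{equation}}
\vs\noindent
{\bf Remark.} Thus \eqref{cy}, with $n+C$ in place of $n+2$, holds on every minimal submanifold of a Euclidean space, whatever its curvature and codimension. The leading part $4/n$ of the coefficient is optimal. Indeed, the Weyl law $\La_k\sim c_\om k^{2/n}$ in $\R^n$ (see [CY3]) shows that the quotient of the two sums in \eqref{cy} tends to $4/n$. Our $C$ is large, and we do not obtain the exact coefficient conjectured by Cheng and Yang.
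\vs
Here are two consequences of Theorem 1.1.
\vs\noindent
{\bf Corollary 1.1.} {\it With the notation of Theorem 1.1,}
\begin{equation}\label{second}
\La_{k+1}\leq\Big(1+\frac{4(n+C)}{n^2}\Big)\frac1k\sum_{i=1}^k\La_i+Cn^2H^2 .
\end{equation}
\vs\noindent
{\bf Corollary 1.2.} {\it Let $\overline M$ be a Riemannian covering of a closed manifold, for example a hyperbolic space. Then \eqref{main} and \eqref{second} hold for all bounded domains in $\overline M$ and in its minimal submanifolds, with $H$ replaced by a constant that depends only on $\overline M$.}
\vs
The optimal power of $k$ can be reached without the coefficient $4/n$, again on every submanifold.
\vs\noindent
{\bf Theorem 1.2.} {\it With the notation of Theorem 1.1, for all $k\geq j\geq1$,}
\begin{equation}\label{growth}
\La_k\leq640\Big(\frac kj\Big)^{2/n}\Big(\La_j+\frac{n^2H^2}4\Big).
\end{equation}
\vs
For higher orders, even the second eigenvalue cannot be controlled by the first eigenvalue and the mean curvature.
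\vs\noindent
{\bf Theorem 1.3.} {\it Let $l\geq3$, $n\geq2l-1$ and $T>0$. There are a closed $n$-dimensional submanifold $M\subset\R^{2n+1}$ with $|\mathbf H|\leq1$ and a connected domain $\om\subset M$ with smooth boundary, such that the eigenvalues of \eqref{poly} and \eqref{buck} satisfy}
$$\La_1\leq1,\quad\La_2\geq T,\qquad\Gamma_1\leq1,\quad\Gamma_2\geq T.$$
\vs\noindent
{\bf Remark.} These examples are not minimal. We leave open, for $l\geq3$, the case $H=0$ and the dimensions $n<2l-1$.
\vs
The positive results use commutator sum rules as in [HS], monotonicity of spectral means as in Harrell-Hermi [HH], and averaging over plane waves, which goes back to Kr\"oger [Kr]. The Bochner formula is replaced by two bilinear forms built from the heat semigroup and the resolvent (Lemma 2.4). The manifolds in Theorem 1.3 consist of two sheets joined by many small necks, a geometry whose Laplace spectrum has been studied in homogenization theory [Kh]. We clamp them along part of the zero set of one function, and show that this function is asymptotically the only one of bounded energy.

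\section{Proofs of the Results}
We first fix some notation. Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, $W^j$ for the $L^2$ Sobolev space of order $j$, and $W^j_0$ for the closure of $C_c^\infty(\om)$ in it. Until the proof of Theorem 1.3 we take $l=2$, and $C$ denotes absolute constants which may change from line to line. Put
$$\sigma=\frac{n^2H^2}4,\qquad L=-\Delta+\sigma,\qquad[u,v]=\int_\om\big(\langle\na u,\na v\rangle+\sigma uv\big).$$
Functions of $L$ refer to its Dirichlet realization, with domain $W^2\cap W^1_0$. For the coordinate functions $x_1,\dots,x_m$ of the immersion, set
$$D_\al u=\langle\na x_\al,\na u\rangle+\tfrac12u\Delta x_\al .$$
Then $(D_\al u,v)=-(u,D_\al v)$ on $W^1_0$, and
\begin{equation}\label{comm}
L(x_\al u)=x_\al Lu-2D_\al u,\qquad D_\al(x_\al u)=x_\al D_\al u+|\na x_\al|^2u .
\end{equation}
We have $\sum_\al|\na x_\al|^2=n$. The vector $(D_\al u)_\al$ is the sum of the tangent vector $\na u$ and the normal vector $\frac n2u\mathbf H$. Hence, for $u\in W^1_0$,
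\begin{equation}\label{D}
\sum_\al(x_\al u,D_\al u)=-\frac n2\|u\|^2,\qquad\sum_\al\|D_\al u\|^2\leq[u,u].
\end{equation}
For $u\in W^2_0$ it follows from \eqref{comm} and \eqref{D} that
\begin{gather}
\sum_\al\big(\|L(x_\al u)\|^2-(Lu,L(x_\al^2u))\big)=4\sum_\al\|D_\al u\|^2+2n[u,u]\leq(2n+4)[u,u],\label{ims2}\\
\sum_\al\big([x_\al u,x_\al u]-[u,x_\al^2u]\big)=n\|u\|^2.\label{ims1}
\end{gather}

Let $N(t)$, $\tilde N(t)$ and $P(t)$ be the largest dimensions of subspaces of $W^2_0$ on which, respectively,
$$\|\Delta u\|^2\leq t\|\na u\|^2,\qquad\|Lu\|^2\leq t[u,u],\qquad\|Lu\|\leq t\|u\|.$$
By the min-max principle these are eigenvalue counting functions, and they do not change if complex functions are allowed. The function $N$ counts the $\La_i$. The function $\tilde N$ counts the eigenvalues $\mu_i$ of the problem $L^2u=\mu Lu$ in $W^2_0$. We choose real eigenfunctions $u_i$ of this problem with $[u_i,u_j]=\delta_{ij}$. They form an orthonormal basis of $W^1_0$, and $\|Lv\|^2=\sum_j\mu_j[v,u_j]^2$ for $v\in W^2_0$. Put
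$$R_p(z)=\sum_i(z-\La_i)_+^p,\qquad\tilde R_p(z)=\sum_i(z-\mu_i)_+^p .$$
If $\|\Delta u\|^2\leq t\|\na u\|^2$, then $\|Lu\|^2\leq(t+2\sigma)[u,u]$. Since $\|\na u\|^2\leq\|u\|\|\Delta u\|$, we then also have $\|\Delta u\|\leq t\|u\|$. Therefore
\begin{equation}\label{easy}
\mu_i\leq\La_i+2\sigma,\qquad N(t)\leq P(t+\sigma).
\end{equation}
Finally, $\sum'$ will denote a sum over all $\al$ and all pairs $i<j$.
\vs\noindent
{\bf Lemma 2.1.} {\it If $z\geq t>0$, then $P(z)\geq\big(z/(16t)\big)^{n/2}P(t)$.}
\vs
{\it Proof.} Let $\gamma_i$ and $w_i$ be the eigenvalues and real $L^2$-orthonormal eigenfunctions of the form $\|Lu\|^2$ on $W^2_0$. The numbers $a_{\al ij}=(x_\al w_i,w_j)$ are symmetric in $i,j$, and the numbers $d_{\al ij}=(D_\al w_i,w_j)$ are antisymmetric. Since $[w_i,w_i]\leq\gamma_i^{1/2}$, Parseval's identity, \eqref{D} and \eqref{ims2} give
$$\sum_{\al,j}(\gamma_j-\gamma_i)a_{\al ij}^2\leq(2n+4)\gamma_i^{1/2},\quad\sum_{\al,j}a_{\al ij}d_{\al ij}=-\frac n2,\quad\sum_{\al,j}d_{\al ij}^2\leq\gamma_i^{1/2}.$$
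For $y>0$ put
$$p_i=(y-\gamma_i)_+,\qquad g_i=\int_{\gamma_i}^\infty\frac{(y-s)_+}{\sqrt s}\,ds,\qquad h_i=\int_{\gamma_i}^\infty\frac{(y-s)_+}s\,ds .$$
The Schwarz inequality and the convexity of $(y-s)_+$ show that, for $i<j$,
$$(g_i-g_j)^2\leq\tfrac12(h_i-h_j)(\gamma_j-\gamma_i)(p_i+p_j).$$
Consequently,
\begin{align*}
\frac n2\sum_ig_i=-\sump(g_i-g_j)a_{\al ij}d_{\al ij}
&\leq\sump\Big(\frac18(h_i-h_j)(\gamma_j-\gamma_i)a_{\al ij}^2+(p_i+p_j)d_{\al ij}^2\Big)\\
&\leq\sum_i\Big(\frac{n+2}4h_i+p_i\Big)\gamma_i^{1/2}.
\end{align*}
Define
$$f(\tau)=\int_\tau^\infty(1-s)_+\Big(\frac1{\sqrt s}-\frac{\sqrt\tau}{2s}\Big)ds .$$
The last inequality says exactly that $\sum_i(\tau f'+\frac n4f)(\gamma_i/y)\leq0$. Hence $y^{-n/4}\sum_if(\gamma_i/y)$ is non-decreasing in $y$. Now $0\leq f\leq4/3$, $f=0$ on $[1,\infty)$, and $f\geq5/24>1/6$ on $(0,1/4]$. If $z\geq2t$, comparison of $y=z^2$ with $y=4t^2$ gives
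$$P(z)\geq\frac18\Big(\frac z{2t}\Big)^{n/2}P(t),$$
which implies the claim because $n\geq2$. For $t\leq z<2t$ the claim is trivial. $\square$
\vs\noindent
{\bf Lemma 2.2.} {\it If $z\geq10t>0$, then}
\begin{equation}\label{comp}
\min\{N(z),\tilde N(z)\}\geq\Big(\frac z{640t}\Big)^{n/2}P(t).
\end{equation}

{\it Proof.} Let $\mathcal L$ be either $-\Delta$ or $L$, and let $k=P(t)$. Let $\xi\in\R^m$ have independent centered Gaussian coordinates of variance $2t/n$. At each point of $M$, its tangential part satisfies
$$\mathbb E|\xi^\top|^2=2t,\qquad\mathbb E|\xi^\top|^4=4t^2\,\frac{n+2}n\leq8t^2.$$
The functions $v_j=e^{\ii\langle\xi,x\rangle}w_j$, $j\leq k$, are orthonormal in $L^2$, and
$$\mathcal Lv_j=e^{\ii\langle\xi,x\rangle}\Big(\mathcal Lw_j+|\xi^\top|^2w_j-2\ii\sum_\al\xi_\al D_\al w_j\Big).$$
As $\|\mathcal Lw_j\|\leq t$ and $\sum_\al\|D_\al w_j\|^2\leq t$, we get
$$\mathbb E(\mathcal Lv_j,v_j)=(\mathcal Lw_j,w_j)+2t,\qquad\mathbb E\|\mathcal Lv_j\|^2\leq4t(\mathcal Lw_j,w_j)+13t^2.$$
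So the Hermitian form $Q(v)=10t(\mathcal Lv,v)-\|\mathcal Lv\|^2$ satisfies $\mathbb E\,Q(v_j)\geq7t^2$. For some $\xi$, its trace on the span of the $v_j$ is therefore at least $7kt^2$. On the other hand, $Q(v)\leq25t^2\|v\|^2$ for all $v$. Hence $Q$ is positive on a subspace of dimension at least $7k/25\geq k/4$. We have shown that, for every $t>0$,
$$\min\{N(10t),\tilde N(10t)\}\geq\tfrac14P(t).$$
Apply this at $z/10$ and use Lemma 2.1 to obtain \eqref{comp}. $\square$
\vs
An individual $\|u_i\|^2$ may be much larger than $1/\mu_i$. The next lemma shows that this cannot happen on average.
\vs\noindent
{\bf Lemma 2.3.} {\it If $n\geq8$, $z>0$ and $p\in\{2,3\}$, then}
\begin{equation}\label{mass}
\sum_i(z-\mu_i)_+^p\|u_i\|^2\leq\frac Cz\tilde R_p(z).
\end{equation}

{\it Proof.} On the span of the $u_i$ with $\mu_i\leq t$, diagonalize $t\|u\|^2$ with respect to $[u,u]$. Let $d(\rho)$ be the number of diagonal entries which exceed $\rho$. On the corresponding subspace,
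$$\|Lu\|^2\leq t[u,u]\leq\rho^{-1}t^2\|u\|^2 .$$
For $\rho\geq640^2$, Lemma 2.2 thus gives
$$d(\rho)\leq P(t/\sqrt\rho)\leq(640^2/\rho)^{n/4}\tilde N(t).$$
Also $d(\rho)\leq\tilde N(t)$ for all $\rho$. Integration in $\rho$ yields $t\sum_{\mu_i\leq t}\|u_i\|^2\leq C\tilde N(t)$. We use this at $(t+z)/2$ in place of $t$. The left hand side of \eqref{mass} then equals
$$p\int_0^z(z-t)^{p-1}\sum_{\mu_i\leq t}\|u_i\|^2\,dt\leq\frac Cz\int_0^z(z-t)^{p-1}\tilde N\Big(\frac{t+z}2\Big)dt\leq\frac Cz\tilde R_p(z).\quad\square$$
\vs\noindent
{\bf Lemma 2.4.} {\it There are bilinear forms $B_\al(u,v)$ and $Z_\al(u,v)$, defined for $u\in W^2_0$ and $v\in W^1_0$, such that
\begin{equation}\label{rows}
\Big|\sum_\al B_\al(u,v_\al)\Big|\leq\frac12\|u\|,\qquad\Big|\sum_\al Z_\al(u,v_\al)\Big|\leq\|Lu\|
\end{equation}
whenever $\sum_\al[v_\al,v_\al]\leq1$. Moreover, for $u,v\in W^2_0$,}
\begin{gather}
(D_\al u,v)=B_\al(u,v)-B_\al(v,u),\qquad Z_\al(u,v)=-Z_\al(v,u),\label{anti}\\
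\Big|\sum_\al Z_\al(u,x_\al u)+\frac n2[u,u]\Big|\leq2\|u\|\,\|Lu\|.\label{flux}
\end{gather}

{\it Proof.} Put $G_t=(L+t)^{-1}$ and $K_t=LG_t=1-tG_t$, and define
$$B_\al(u,v)=\int_0^\infty(D_\al e^{-tL}u,Le^{-tL}v)\,dt,\qquad Z_\al(u,v)=\int_0^\infty(D_\al K_tu,K_tv)\,dt .$$
By the spectral theorem,
\begin{gather*}
\int_0^\infty[e^{-tL}u,e^{-tL}u]\,dt=\frac12\|u\|^2,\qquad\int_0^\infty\|Le^{-tL}v\|^2dt=\frac12[v,v],\\
\int_0^\infty[K_tu,K_tu]\,dt=\|Lu\|^2,\quad\int_0^\infty\|K_tv\|^2dt=[v,v],\quad\int_0^\infty[G_tu,G_tu]\,dt=\|u\|^2 .
\end{gather*}
Together with \eqref{D} and the Schwarz inequality, these identities prove convergence and \eqref{rows}. The first identity in \eqref{anti} follows by integrating $\frac d{dt}(D_\al e^{-tL}u,e^{-tL}v)$ and using the antisymmetry of $D_\al$. The second follows from this antisymmetry directly.

By \eqref{comm} we have $K_t(x_\al u)=x_\al K_tu-2tG_tD_\al G_tu$. Hence, by \eqref{D},
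$$\sum_\al Z_\al(u,x_\al u)=-\frac n2[u,u]-2\int_0^\infty\sum_\al(D_\al K_tu,\,tG_tD_\al G_tu)\,dt .$$
The operator $tG_t$ is a contraction, so the last integrand is bounded in absolute value by $[K_tu,K_tu]^{1/2}[G_tu,G_tu]^{1/2}$. This gives \eqref{flux}. $\square$
\vs\noindent
{\bf Lemma 2.5.} {\it There is an absolute constant $n_0$ such that, for $n\geq n_0$ and $z>0$,}
\begin{equation}\label{shift}
\tilde R_2(z)\leq\frac{4(n+C)}{n^2}\,z\tilde R_1(z).
\end{equation}

{\it Proof.} Assume $n\geq8$. Write $\tilde R_p=\tilde R_p(z)$ and $\beta_i=(z-\mu_i)_+$, and set
$$a_{\al ij}=[x_\al u_i,u_j],\qquad c_{\al ij}=(D_\al u_i,u_j),\qquad e_{\al ij}=Z_\al(u_i,u_j).$$
Then $e_{\al ij}=-e_{\al ji}$, and \eqref{comm} shows that
\begin{equation}\label{asym}
a_{\al ji}=a_{\al ij}+2c_{\al ij}.
\end{equation}
Since $1=(u_i,Lu_i)\leq\mu_i^{1/2}\|u_i\|$, formulas \eqref{ims2} and \eqref{ims1} give
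\begin{equation}\label{r1}
\sum_{\al,j}(\mu_j-\mu_i)a_{\al ij}^2\leq2n+4-n\mu_i\|u_i\|^2\leq n+4 .
\end{equation}
From Lemma 2.4 we get
\begin{equation}\label{r2}
-\sum_{\al,j}a_{\al ij}e_{\al ij}\geq\frac n2-2\mu_i^{1/2}\|u_i\|,\qquad\sum_{\al,j}e_{\al ij}^2\leq\mu_i,
\end{equation}
and also $\sum_{\al,j}B_\al(u_i,u_j)^2\leq\frac14\|u_i\|^2$. As $\beta_j\leq\beta_i$ for $i<j$, the last bound, \eqref{anti} and Lemma 2.3 imply
\begin{equation}\label{r3}
\sump\beta_j^pc_{\al ij}^2\leq\frac12\sum_i\beta_i^p\|u_i\|^2\leq\frac Cz\tilde R_p,\qquad p=2,3.
\end{equation}

Consider the finite non-negative quantity
$$A=\sump(\beta_i^2-\beta_j^2)(\mu_j-\mu_i)a_{\al ij}^2 .$$
Multiply \eqref{r1} by $\beta_i^2$, sum over $i$ and use \eqref{asym}. The result is
$$A\leq(n+4)\tilde R_2+4\sump\beta_j^2(\mu_j-\mu_i)\big(a_{\al ij}c_{\al ij}+c_{\al ij}^2\big).$$
If $i<j$ and $\beta_j>0$, then $\mu_j-\mu_i\leq z$ and $2\beta_j(\mu_j-\mu_i)\leq\beta_i^2-\beta_j^2$. So \eqref{r3} and the Schwarz inequality yield
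\begin{equation}\label{up}
A\leq(n+C)\tilde R_2+C\big(A\tilde R_3/z\big)^{1/2}.
\end{equation}
Treating the first inequality of \eqref{r2} in the same way, we find
$$\frac n2\tilde R_2\leq2z^{1/2}\sum_i\beta_i^2\|u_i\|+2\sump\beta_j^2c_{\al ij}e_{\al ij}-\sump(\beta_i^2-\beta_j^2)a_{\al ij}e_{\al ij}.$$
The first two terms on the right are at most $C\tilde R_2$, by the Schwarz inequality, \eqref{mass}, \eqref{r2} and \eqref{r3}. For the third we use
$$\beta_i^2-\beta_j^2\leq(\mu_j-\mu_i)(\beta_i+\beta_j),\qquad\sump(\beta_i+\beta_j)e_{\al ij}^2\leq z\tilde R_1 .$$
Thus
\begin{equation}\label{low}
\Big(\frac n2-C\Big)\tilde R_2\leq\big(Az\tilde R_1\big)^{1/2}.
\end{equation}

Since $\tilde R_3\leq z\tilde R_2$, \eqref{up} implies $A\leq Cn\tilde R_2$. For $n\geq n_0$, \eqref{low} then gives $\tilde R_2(z)\leq Cn^{-1}z\tilde R_1(z)$ for every $z$. Integrating this, we obtain
$$\tilde R_3(z)=3\int_0^z\tilde R_2(t)\,dt\leq\frac{Cz}n\tilde R_2(z).$$
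The last term of \eqref{up} is therefore at most $C\tilde R_2$, and so $A\leq(n+C)\tilde R_2$. Substitution into \eqref{low} proves \eqref{shift}. $\square$
\vs
With these lemmas in hand we turn to the theorems.
\vs
{\it Proof of Theorem 1.1.} Put $z=\La_{k+1}$, $\kappa=5120^2\sigma$ and
$$S=\sum_i(z-\La_i)_+\La_i=zR_1(z)-R_2(z).$$
We must show that $R_2(z)\leq4n^{-2}(n+C)S+C\sigma R_1(z)$. If $z\leq8\kappa$, this follows from $R_2(z)\leq zR_1(z)$. So assume $z>8\kappa$.

Let $t_0=z/5120$, so that $t_0\geq\sigma$, and let $j=N(t_0)$. By Lemma 2.2 and \eqref{easy},
$$N(z/2)\geq2P(2t_0)\geq2j.$$
Each index $i$ with $j<i\leq2j$ therefore contributes at least $t_0z/2$ to $S$. It follows that $\sum_{i\leq j}(z-\La_i)^2\leq jz^2\leq10240\,S$. For $i>j$ we have $z-\La_i\leq5120\,\La_i$. Hence $R_2(z)\leq15360\,S$. This proves \eqref{main} in all dimensions below any fixed absolute bound, so we may now assume that $n$ is large.

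Let $0<t\leq z$. By diagonalization, the span of the $u_i$ with $\mu_i\leq t$ is the direct sum of two subspaces, with $z\|u\|^2\leq5120^2[u,u]$ on the first and the reverse inequality on the second. On the first, $\|\na u\|^2\geq(1-\kappa/z)[u,u]$, and so
$$\|\Delta u\|^2\leq\|Lu\|^2\leq t[u,u]\leq(t+2\kappa)\|\na u\|^2 .$$
On the second, $\|Lu\|\leq t_0\|u\|$. Its dimension is thus at most $P(t_0)$, and $P(t_0)\leq2^{-n}N(z/2)$ by Lemma 2.2. Consequently
$$\tilde N(t)\leq N(t+2\kappa)+\frac1nN(z/2).$$
Put $y=z-2\kappa$ and integrate over $0<t<y$. Since $zN(z/2)\leq2R_1(z)$, we get
$$\tilde R_1(y)\leq\Big(1+\frac2n\Big)R_1(z).$$
On the other hand, the convexity of $R_2$ and \eqref{easy} give
$$R_2(z)\leq R_2(y-2\sigma)+4(\kappa+\sigma)R_1(z)\leq\tilde R_2(y)+C\sigma R_1(z).$$
Now apply Lemma 2.5 at $y$. With $c=4(n+C)/n^2$ we obtain $R_2(z)\leq(cz+C\sigma)R_1(z)$, that is,
$$(1-c)R_2(z)\leq cS+C\sigma R_1(z).$$
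For large $n$, division by $1-c$ only changes the absolute constants. This proves \eqref{main}. $\square$
\vs
{\it Proof of Corollary 1.1.} Let $d=\frac1k\sum_{i=1}^k(\La_{k+1}-\La_i)$. The left hand side of \eqref{main} is at least $kd^2$. By Chebyshev's inequality for oppositely ordered sequences, the right hand side is at most
$$kd\Big(\frac{4(n+C)}{n^2k}\sum_{i=1}^k\La_i+Cn^2H^2\Big).$$
This gives \eqref{second}. $\square$
\vs
{\it Proof of Corollary 1.2.} Compose the covering map with a Nash embedding of the closed manifold. This is an isometric immersion of $\overline M$ with bounded second fundamental form. The same bound controls the Euclidean mean curvature of $\overline M$ and of every minimal submanifold of $\overline M$. $\square$
\vs
{\it Proof of Theorem 1.2.} By \eqref{easy}, $P(\La_j+\sigma)\geq j$. Take $t=\La_j+\sigma$ and $z=640(k/j)^{2/n}t$ in Lemma 2.2. Then $N(z)\geq k$, which is \eqref{growth}. $\square$
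\vs
{\it Proof of Theorem 1.3.} Note that $n\geq5$. We construct manifolds $M_q$ and domains $\om_q$, indexed by a large integer $q$, on which $|\mathbf H|$, $\La_1$ and $\Gamma_1$ remain bounded while $\La_2,\Gamma_2\to\infty$. A fixed dilation then gives the theorem. From now on, $C$ denotes constants independent of $q$.
\vs
{\it Step 1. The manifolds.} The catenoid is the minimal hypersurface
$$\mathcal C=\{(r(t)\theta,\zeta(t)):t\in\R,\ \theta\in S^{n-1}\}\subset\R^n\times\R .$$
Here $r$ is even, $r(0)=1$, $r'=(1-r^{2-2n})^{1/2}>0$ for $t>0$, and $\zeta(t)=\int_0^tr^{1-n}$. Its metric is $dt^2+r^2d\theta^2$. Write $y=r\theta$ for the horizontal coordinate, and put
$$\psi(t)=\frac{\zeta(t)}{\zeta(\infty)},\qquad\omega(t)=\frac{\int_0^tr^{-1-n}}{\int_0^\infty r^{-1-n}} .$$
The functions $\psi$ and $y_j$ are harmonic on $\mathcal C$. So is $\omega y_j$, because $(r^{n+1}\omega')'=0$. On $[0,\infty)$ both $\psi$ and $\omega$ increase from $0$ to $1$, and $\omega'/\psi'$ is strictly decreasing. Hence
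\begin{equation}\label{diff}
\omega(1)>\psi(1).
\end{equation}
At infinity, $1-|\psi|$ and $1-|\omega|$ are $O(r^{2-n})$, with the corresponding estimates for derivatives.

Set $s=1/q$ and $\ep=s^{n/(n-2)}$. Since $n>4$,
\begin{equation}\label{scales}
\ep^{n-2}=s^n,\qquad\ep/s\to0,\qquad s^2/\ep\to0 .
\end{equation}
Take the part of $\ep\mathcal C$ lying over the cube $[-s/2,s/2]^n$, and regard $\psi$ and $\omega$ as functions on it. Fix a smooth function $\eta$ with values in $[0,1]$, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/3,\infty)$. On the halves $\pm t\geq0$ put
$$\Psi=\pm1+\eta(|y|/s)(\psi\mp1),$$
and replace the height $\ep\zeta(\infty)\psi$ by $\ep\zeta(\infty)\Psi$. We call the result a {\it cell}. It is horizontal near the sides of the cube. Its translates by $s\mathbb Z^n$ therefore form a closed connected hypersurface $M_q\subset(\R^n/\mathbb Z^n)\times\R$, whose volume tends to $2$.

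The cell is minimal for $|y|\leq s/4$. For $|y|\geq s/8$, the $y$-derivatives of order $j$ of $\Psi\mp1$ are $O(s^{2-j})$. Thus the hypersurface has mean curvature $O(\ep)$. Applying this to the coordinate functions gives
\begin{equation}\label{coord}
|\Delta\Psi|\leq C,\qquad|\Delta y_j|\leq C\ep .
\end{equation}
Realize the flat torus as a product of circles in $\R^{2n}$. Then $M_q\subset\R^{2n+1}$ and $|\mathbf H|\leq C$.

From now on $\|\cdot\|$ is the norm of $L^2(M_q)$, and {\it periodic} means invariant under $s\mathbb Z^n$. We denote by $f^e$ and $f^o$ the even and odd parts of $f$ under the isometry $y\mapsto-y$, which preserves the height.

The upper and lower halves of a cell are uniformly bi-Lipschitz equivalent to the cube with a ball of radius $\ep$ removed. Functions extend across this ball with a uniform bound on the Dirichlet integral. So the Poincar\'e inequality holds with constant $Cs$ on a half-cell, and on the union of two horizontally adjacent half-cells. Suppose that $f$ is periodic and has mean zero on both half-cells; this applies in particular to odd periodic functions. Then
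\begin{equation}\label{poin}
\|f\|\leq Cs\|\na f\|,\qquad\|\na f\|\leq Cs\|\Delta f\|,
\end{equation}
where the second inequality follows from the first by integration by parts.

For a function $f$ on $M_q$, put $\hat f(p)=f(\ep p)$ on $\mathcal C\cap\{r<s/(4\ep)\}$. If $|f|$ and $|\na f|$ are periodic, then \eqref{scales} gives
\begin{equation}\label{blow}
\int|\hat f|^2\leq\ep^{-2}\|f\|^2,\qquad\int|\na\hat f|^2\leq\|\na f\|^2 .
\end{equation}
\vs
{\it Step 2. The domains.} Let $\phi$ be a positive first Dirichlet eigenfunction of the upper half of $M_q$, with eigenvalue $\mu$. By simplicity it is periodic and even in $y$. Odd reflection in the height extends it to a smooth eigenfunction on $M_q$. Testing with $\Psi$ and using \eqref{coord}, we see that $\mu\leq C$.

Normalize $\phi$ so that $\hat\phi$ has mean $\psi(1)$ on $\{t=1\}$. We claim that $\hat\phi\to\psi$ smoothly on compact sets. We have $\Delta\hat\phi=-\ep^2\mu\hat\phi$. By Harnack's inequality, the maximum principle and interior estimates, every subsequence has a further subsequence converging to a harmonic function. The limit is odd in $t$ and non-negative for $t>0$, and its spherical mean is $\psi$. By positivity, each of its coefficients $g(t)$ with respect to a non-constant spherical harmonic is bounded. Such a coefficient satisfies
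$$(r^{n-1}g')'=\lambda r^{n-3}g,\qquad g(0)=0,$$
with $\lambda>0$. If $g'(0)>0$, then $g$ is increasing and $g'\geq c/t$ for large $t$, with $c>0$. This contradicts boundedness. The same applies to $-g$, so $g=0$, and the claim follows.

For large $q$, the equation $\hat\phi=\psi(1)$ thus defines a graph $t=\tau_q(\theta)$ near $t=1$, where $\tau_q$ is even and $\tau_q\to1$ smoothly. Fix a closed submanifold $\Sigma\subset S^{n-1}$ of dimension $n-2l+1$ which spans $\R^n$ and satisfies $\Sigma=-\Sigma$. One can take disjoint small spheres near the points $\pm e_j$, or these points themselves if $n=2l-1$. In the coordinates $(t,\theta)$, put
$$\hat E_q=\{(\tau_q(\theta),\theta):\theta\in\Sigma\},\qquad\hat E=\{1\}\times\Sigma .$$
Let $E_q\subset M_q$ be the union of the translates of $\ep\hat E_q$. It has codimension $2l-1$.

The function $u=\phi-\psi(1)$ vanishes on $E_q$. Since $\phi$ has mean zero,
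$$\|(-\Delta)^{l/2}u\|^2=\mu^{l-1}\|\na u\|^2\leq\mu^l\|u\|^2 .$$
Fix $q$, and cut $u$ off within distance $\rho$ of $E_q$. The squared $W^l$ norm of the change is $O(\rho^{2-2l}\rho^{2l-1})=O(\rho)$. Let $\om_q$ be the complement of a closed tubular neighborhood of $E_q$ of sufficiently small radius. Then $\om_q$ is smooth, connected and periodic, and
$$\La_1(\om_q)\leq C,\qquad\Gamma_1(\om_q)\leq C.$$

Extend functions in $W^l_0(\om_q)$ by zero. The spectral theorem on $M_q$ and H\"older's inequality give
\begin{equation}\label{interp}
\|(-\Delta)^{j/2}v\|\leq\|(-\Delta)^{l/2}v\|^{j/l}\|v\|^{1-j/l},\qquad0\leq j\leq l .
\end{equation}
The case $j=1$ and the min-max principle show that $\La_2\geq\Gamma_2^{(l-1)/l}$. It remains to prove that $\Gamma_2(\om_q)\to\infty$.
\vs
{\it Step 3. The first constraint.} Suppose that $\Gamma_2(\om_q)$ is bounded along a subsequence. The translations form a finite abelian group acting on the eigenspaces. So there are two orthonormal complex eigenfunctions with bounded eigenvalues, each of the form
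$$v=e^{\ii\ell}V,\qquad\ell=\langle\xi,y\rangle,\quad\xi\in2\pi\mathbb Z^n,\quad|\xi_j|\leq\pi/s,$$
with $V$ periodic. We study either one of them, passing to subsequences without further mention. By \eqref{interp}, $\|(-\Delta)^{j/2}v\|\leq C$ for $j\leq l$.

Let $c_\pm$ be the means of $v$ on the two halves of the central cell. The Poincar\'e inequalities give $|c_+|^2+|c_-|^2\to1$ and $|e^{\ii s\xi_j}-1|\,|c_\pm|\leq Cs$. Thus $|\xi|\leq C$, and we may assume that $\xi$ does not depend on $q$. We have
\begin{equation}\label{eqV}
\Delta V=e^{-\ii\ell}\Delta v+(|\na\ell|^2-\ii\Delta\ell)V-2\ii\langle\na\ell,\na V\rangle ,
\end{equation}
so $\|\Delta V\|\leq C$. Choose constants $a_q,b_q$ such that $U=V-a_q-b_q\Psi$ has mean zero on both half-cells. They are bounded, and we may assume that $a_q\to a$ and $b_q\to b$. By \eqref{coord} and \eqref{poin},
\begin{equation}\label{U}
\|\na U\|\leq Cs,\qquad\|U\|\leq Cs^2 .
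\end{equation}
In particular $(a,b)\neq(0,0)$. Moreover, \eqref{blow} and \eqref{scales} show that $\hat V$ and $\hat v$ converge to $a+b\psi$ in $L^2_{\rm loc}(\mathcal C)$.

Next, \eqref{blow} shows that the $L^2$ norm of $\Delta^j\hat v$ is $O(\ep^{2j-1})$ for $2\leq2j\leq l$, and that of $\na\Delta^j\hat v$ is $O(\ep^{2j})$ for $3\leq2j+1\leq l$. By interior estimates,
\begin{equation}\label{reg}
\ep^{-1}\Delta\hat v\ \text{ is bounded in }W^{l-2}_{\rm loc}(\mathcal C).
\end{equation}
We shall use the following observation twice:
\begin{quote}
$(*)$ If $f_q$ is bounded in $W^l_{\rm loc}(\mathcal C)$, vanishes near $\hat E_q$, and converges in $L^2_{\rm loc}$ to a smooth function $f$, then $f=0$ on $\hat E$.
\end{quote}
To see this, move $\hat E_q$ to $\hat E$ by diffeomorphisms that tend smoothly to the identity. By interpolation the convergence holds in $W^{l-1/4}_{\rm loc}$. This space has a continuous trace in codimension $2l-1$, since $l-\frac14>\frac12(2l-1)$.

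By \eqref{reg} and interior estimates, $(*)$ applies to $\hat v$. Hence
\begin{equation}\label{first}
a+b\psi(1)=0,\qquad b\neq0 .
\end{equation}
\vs
{\it Step 4. The second constraint.} We now examine the odd part of $V$. Since $l\geq3$, the gradient of the periodic function $e^{-\ii\ell}\Delta v$ is bounded in $L^2$. By \eqref{poin}, the odd part of this function has norm $O(s)$. Note also that $|\na\ell|^2$ is even and $V^o=U^o$. Taking odd parts in \eqref{eqV} and using \eqref{coord} and \eqref{U}, we obtain
$$\big\|\Delta V^o+2\ii b_q\langle\na\ell,\na\Psi\rangle\big\|\leq Cs .$$
On the central cell put
$$Y=\eta(2|y|/s)\,\ell\,(\omega-\psi),$$
and extend $Y$ periodically. It is odd and is supported in the catenoidal parts of the cells. For $|y|\leq s/8$ we have $\Delta Y=-2\langle\na\ell,\na\Psi\rangle$, because $\ell$, $\psi$ and $\ell\omega$ are harmonic. On the rest of the cell, both $\Delta Y$ and $\na\Psi$ are $O(s)$. So the odd function $J=V^o-\ii b_qY$ satisfies $\|\Delta J\|\leq Cs$, and $\|\na J\|\leq Cs^2$ by \eqref{poin}.

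By \eqref{blow} and \eqref{scales}, the gradient of $\hat J/\ep$ tends to zero in $L^2$. Since $\hat J$ is odd, it follows that $\hat J/\ep\to0$ in $L^2_{\rm loc}$. Writing $\ell=\langle\xi,y\rangle$ on $\mathcal C$ as well, we conclude that $\hat V^o/\ep\to\ii b\ell(\omega-\psi)$. Hence
$$\frac{\hat v^o}\ep=\cos(\ep\ell)\frac{\hat V^o}\ep+\ii\,\frac{\sin(\ep\ell)}\ep\hat V^e\longrightarrow\ii\ell\,(a+b\omega)\quad\text{in }L^2_{\rm loc}(\mathcal C).$$
By \eqref{reg}, the functions $\hat v^o/\ep$ are bounded in $W^l_{\rm loc}$. They vanish near $\hat E_q$, because this set is invariant under $y\mapsto-y$. So $(*)$ gives
$$\langle\xi,\theta\rangle\big(a+b\omega(1)\big)=0\qquad\text{for all }\theta\in\Sigma .$$
By \eqref{diff} and \eqref{first}, $a+b\omega(1)\neq0$. Since $\Sigma$ spans $\R^n$, we must have $\xi=0$. Now \eqref{U} and \eqref{first} yield
$$\big\|v-b\big(\Psi-\psi(1)\big)\big\|\to0 .$$
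Thus both of our orthonormal eigenfunctions approach the line spanned by $\Psi-\psi(1)$, which is impossible. Therefore $\Gamma_2(\om_q)\to\infty$, and Theorem 1.3 is proved. $\square$

\end{document}
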